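\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T^3}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Div}{div}
\title{A maximum principle for the three-dimensional quantum Navier--Stokes--Poisson system with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
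\maketitle

\begin{abstract}
We give a short proof of two theorems of Huang and Zhou on the quantum
Navier--Stokes--Poisson system with matched viscous and quantum coefficients
and pressure $\rho^\gamma$, $1\le\gamma\le3$. On $\T$ and on $\R^3$,
arbitrarily large data away from vacuum generate a unique global strong
solution whose density stays between two positive constants for all time. On
$\T$ the solution relaxes exponentially to equilibrium. A single scalar
maximum principle bounds the density, its reciprocal and the effective
velocity $v=u+\nabla\log\rho$ on finite intervals, on both domains and for the
whole range of $\gamma$. A single differential inequality for the Sobolev
norms then gives continuation, the time-uniform bounds and the decay. No high
moments, heat-kernel estimates or iteration of lower bounds are needed. The
proof also gives a decay rate on $\T$ that is independent of all parameters,
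and algebraic decay on $\R^3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A viscosity proportional to the density gives little control over rarefied
regions of a compressible flow. In a charged fluid, the density also acts on
the flow from a distance through the electric field. A global theory for large
data has to exclude both concentration and vacuum in the presence of these
effects. Huang and Zhou \cite{HZ} achieved this for the three-dimensional
quantum Navier--Stokes--Poisson system with matched coefficients and
$1\le\gamma\le3$. We give a simpler proof of their results,
Theorems~\ref{thm:periodic} and~\ref{thm:cauchy} below, in which one
application of the scalar maximum principle excludes concentration and vacuum
together.

The domain $\Omega$ is either $\T=\R^3/\mathbb Z^3$ or $\R^3$. Given $b,\ell>0$
and $P(\rho)=\rho^\gamma$, the equations for the density $\rho$, the velocity
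$u$ and the potential $V$ are
\begin{align}
 \rho_t+\Div(\rho u)&=0,\label{eq:mass}\\
 (\rho u)_t+\Div(\rho u\otimes u)+\nabla P(\rho)
 &=\Div(2\rho Du+\rho\nabla^2\log\rho)-\rho\nabla V,\label{eq:momentum}\\
 -\ell^2\Delta V&=\rho-b,\label{eq:poisson}
\end{align}
where $Du$ is the symmetric part of $\nabla u$. We put $r=\rho-b$,
$r_0=\rho_0-b$ and $E=\nabla V$. On $\T$ the background is
$b=M:=\int_{\T}\rho_0\dd x$, and $V$ has mean zero. On $\R^3$ the constant $b$
is given, and at each time
\begin{equation}\label{eq:far}
 (\rho,u,V)\to(b,0,0)\qquad\text{as }|x|\to\infty.
\end{equation}

For the equations without the electric field, global solutions were known for
large isothermal data in one dimension \cite{J2011} and near a stable
equilibrium in several dimensions \cite{DD}. In three dimensions, Huang, Meng
and Zhang \cite{HMZ} treated large periodic data for $1\le\gamma<7/3$. This
was followed by the ranges $\gamma<8/3$ on $\R^3$ \cite{HGL}, $\gamma<11/4$ on
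$\T$ \cite{HM}, and $\gamma<3$ in bounded domains with a slip condition
\cite{LLZ}. These results rest on weighted moments of the effective velocity
and on De Giorgi or Moser iteration.

For \eqref{eq:mass}--\eqref{eq:poisson}, Huang and Zhou \cite{HZ} reached
$\gamma=3$ and obtained two-sided density bounds that are uniform in time.
Their upper bound combines heat-kernel estimates with three different moment
arguments: for $\gamma>1$ on $\T$, for $\gamma=1$ on $\T$, and for $\R^3$.
Their lower bound tracks the growth of the velocity moments in their order and
iterates a comparison on short intervals. Large times are handled by a
stability analysis on $\T$ and by a separate smoothing and restarting argument
on $\R^3$.

The work closest to our method concerns densities that vanish at infinity. For
that problem, on finite time intervals, Gu, Huang and Lei \cite{GHL} and Huang
and Zhou \cite{HZvac} bound the effective velocity $v$ by scalar comparison. In
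\cite{HZvac} the quantity compared for $1<\gamma\le3$ is a regularization of
$|v|+\frac{2\sqrt\gamma}{\gamma-1}\rho^{(\gamma-1)/2}$. For $\gamma=1$ it is
$\frac12|v|^2+\log\rho$ minus a fixed profile, coupled to a lower estimate for
$\log\rho$. In both cases the lower bound for the density is a separate step.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\nabla^kf$ for the
tensor of all derivatives of order $k$, and
$\|f\|_{\dot H^{-1}}=\||\xi|^{-1}\widehat f\|_2$. We abbreviate
$C([0,T];X)$ and $L^2(0,T;X)$ to $C_TX$ and $L^2_TX$. Spatial integrals are over
$\Omega$. The class of solutions is that of \cite{HZ}.

\begin{definition}[Positive strong solution]\label{def:solution}
A distributional solution of \eqref{eq:mass}--\eqref{eq:poisson} on $[0,T]$
with initial values $(\rho_0,u_0)$ is a positive strong solution if
$r\in C_TH^3$, $u\in C_TH^2$, $E\in C_TL^2$, the density is positive at each
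point of $\Omega\times[0,T]$, and the normalizations above hold. It is global
if this is true for every $T>0$.
\end{definition}

Such a solution has $\inf_{\Omega\times[0,T]}\rho>0$, because on $\R^3$ a
function in $C_TH^2$ tends to zero at infinity uniformly in $t\in[0,T]$. On both
domains we assume
\begin{equation}\label{eq:data}
 \ell>0,\qquad 1\le\gamma\le3,\qquad r_0\in H^3,\qquad u_0\in H^2,\qquad
 0<c_0\le\rho_0\le C_0 .
\end{equation}
This implies $c_0\le b\le C_0$. By \emph{the data} we mean $\gamma$, $\ell$ and
upper bounds for $c_0^{-1}$, $C_0$, $\|r_0\|_{H^3}$, $\|u_0\|_{H^2}$ and, on
$\R^3$, $\|r_0\|_{\dot H^{-1}}$. Constants $C$ depend only on the data, and any
further dependence is shown by a subscript, as in $C_T$ or $C_K$.

\begin{theorem}\label{thm:periodic}
Let $\Omega=\T$ and assume \eqref{eq:data}. Then
\eqref{eq:mass}--\eqref{eq:poisson} has exactly one global positive strong
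solution with initial values $(\rho_0,u_0)$. For all $T>0$,
\begin{equation}\label{eq:regularity}
\begin{aligned}
 r&\in C_TH^3\cap L^2_TH^4,&\rho_t&\in C_TH^1\cap L^2_TH^2,\\
 u&\in C_TH^2\cap L^2_TH^3,&u_t&\in C_TL^2\cap L^2_TH^1,\\
 E&\in C_TH^4\cap L^2_TH^5,&&
\end{aligned}
\end{equation}
and $V\in C_TH^5\cap L^2_TH^6$. Moreover,
\begin{equation}\label{eq:uniform}
 C^{-1}\le\rho\le C\qquad\text{on }\Omega\times[0,\infty),
\end{equation}
and, with $U=M^{-1}\int\rho_0u_0\dd x$,
\begin{equation}\label{eq:exponential}
 \|\rho(t)-M\|_{H^3}+\|u(t)-U\|_{H^2}+\|V(t)\|_{H^5}\le Ce^{-\pi^2t}
 \qquad(t\ge0).
\end{equation}
\end{theorem}

On $\R^3$ one also assumes that the initial field has finite energy. Since
$\|E_0\|_2=\ell^{-2}\|r_0\|_{\dot H^{-1}}$, this is a condition on $r_0$.

\begin{theorem}\label{thm:cauchy}
Let $\Omega=\R^3$ and $b>0$. Assume \eqref{eq:data} and $r_0\in\dot H^{-1}$.
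Then \eqref{eq:mass}--\eqref{eq:far} has exactly one global positive strong
solution with initial values $(\rho_0,u_0)$. It satisfies
\eqref{eq:regularity} for all $T>0$, the bounds \eqref{eq:uniform}, and
\begin{equation}\label{eq:algebraic}
 \|\rho(t)-b\|_{H^2}+\|\nabla u(t)\|_2\le C(1+t)^{-1/2}\qquad(t\ge0).
\end{equation}
\end{theorem}

These statements contain Theorems~1.1 and~1.2 of \cite{HZ}. The explicit rate
in \eqref{eq:exponential} and the estimate \eqref{eq:algebraic} are by-products
of the proof. Apart from textbook facts about Sobolev spaces, everything we
use is proved below.

The starting point is known. The effective velocity $v=u+\nabla\log\rho$
\cite{BDL,J2010,J2011} makes the system parabolic. The energy inequality and a
Hessian inequality for $\sqrt\rho$ \cite{JM,GST,J2010} then bound
$\int_0^T\|\rho\|_\infty^2\dd t$, as in \cite[Corollary~3.2]{LLZ} and
\cite{HZ,HZvac}. Section~\ref{sec:structure} contains these computations.

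The main step is the maximum principle of Section~\ref{sec:density}, which
concerns the function
\[
 \Phi=|v|^2+\rho^2+2z-\log z,\qquad z=e^{-\lambda(t)}\rho^{-2}.
\]
It belongs to the tradition of invariant regions \cite{CCS}, and it uses the
same parabolic operator as \cite{HZvac}. Its first two terms correspond to the
specific energy at $\gamma=3$, whose moments are estimated in
\cite[Section~3]{HZ}. The logarithm occurs in the isothermal comparison
recalled above. The new ingredient is the damped reciprocal density $z$. It
produces a quadratic error $6z^2$, which the damping absorbs when $\lambda'$ is
three times the upper barrier for $\Phi$. The barrier itself then solves a
\emph{linear} differential equation with a locally integrable coefficient. No
separate argument is needed for the lower bound or for either endpoint of the
range of $\gamma$.

The second simplification concerns large times. We write the nonlinear
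electric force as the divergence of the Maxwell stress. In the variables
$(r,\rho v,E)$ the system then consists of the heat operator, a skew-symmetric
linear part and the divergence of a quadratic flux. This gives the Sobolev
inequality \eqref{eq:master}, which continues the solution in
Section~\ref{sec:continuation}. In Section~\ref{sec:large-time} the same
inequality lets us apply Leray's argument for the eventual regularity of
incompressible flows \cite{Leray}, on both domains at once. As in
\cite[Sections~6 and~7]{HZ}, we start from a time of small dissipation and keep
one extra derivative of the density in the norm. Local solutions are
constructed in Appendix~\ref{app:local}.

\section{Effective equations and basic estimates}\label{sec:structure}

Throughout,
\[
 g=\log\rho,\qquad v=u+\nabla g,\qquad m=\rho v=\rho u+\nabla r,\qquad
 \cU=(r,m,E).
\]
We use the inequalities of Sobolev, Agmon and Gagliardo--Nirenberg in the form
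\begin{equation}\label{eq:sobolev}
 \|f\|_6\le C\|\nabla f\|_2,\qquad
 \|f\|_\infty^2\le C\|\nabla f\|_2\|\nabla^2f\|_2,\qquad
 \|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|_2 .
\end{equation}
They hold for $f\in H^2(\R^3)$ and for $f\in H^2(\T)$ with mean zero. We also
use that multiplication is bounded from $H^k\times H^j$ to $H^j$ for
$k\in\{2,3\}$ and $0\le j\le k$.

\subsection{The effective momentum and the field}\label{sec:effective}

Consider a positive strong solution. Let $Q$ be the Fourier multiplier
$\xi\otimes\xi/|\xi|^2$, set equal to zero at $\xi=0$. Since $E$ is a square
integrable gradient, \eqref{eq:poisson} gives
\begin{equation}\label{eq:constraints}
 QE=E,\qquad -\ell^2\Div E=r .
\end{equation}
Thus $\widehat E=i\ell^{-2}\xi|\xi|^{-2}\widehat r$ for $\xi\ne0$. By
Plancherel's theorem and \eqref{eq:sobolev},
\begin{equation}\label{eq:field}
 \|\nabla^{k+1}E\|_2=\ell^{-2}\|\nabla^kr\|_2\quad(k\ge0),\qquad
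 \|E\|_\infty\le C\|r\|_{H^1}.
\end{equation}
Because $\nabla E$ is symmetric, we also have
\begin{equation}\label{eq:maxwell}
 \rho E=bE-\ell^2\Div\bigl(E\otimes E-\tfrac12|E|^2I\bigr).
\end{equation}

On $\T$, \eqref{eq:maxwell} shows that the force has mean zero, so
$\int\rho u\dd x=MU$ at all times. The Galilean transformation
$(\rho,u,V)(x,t)\mapsto(\rho,u-U,V)(x+Ut,t)$ preserves the equations,
Definition~\ref{def:solution} and \eqref{eq:regularity}, and
$|U|\le\|u_0\|_\infty\le C$. \emph{We may therefore assume $U=0$ on $\T$.} All
components of $\cU$ then have mean zero, and \eqref{eq:sobolev} applies to them
on both domains.

The product rule gives
\[
 2\rho Du+\rho\nabla^2g-\rho u\otimes u
 =2D(\rho u)+\nabla^2\rho-\frac{m\otimes m}{\rho}.
\]
By \eqref{eq:mass}, the divergence of $2D(\rho u)+\nabla^2\rho$ is
$\Delta m-\nabla\rho_t$. Hence \eqref{eq:mass}--\eqref{eq:momentum} are
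equivalent to
\begin{equation}\label{eq:conservative}
 \rho_t-\Delta\rho+\Div m=0,\qquad
 m_t-\Delta m+\Div(m\otimes v)+\nabla P(\rho)+\rho E=0 .
\end{equation}
Multiplying the Fourier transform of the first equation by
$i\ell^{-2}\xi|\xi|^{-2}$ gives an equation for $E$. With \eqref{eq:maxwell} we
arrive at
\begin{equation}\label{eq:system}
\begin{aligned}
 r_t-\Delta r+\Div m&=0,\\
 m_t-\Delta m+P'(b)\nabla r+bE&=-\Div F,\\
 E_t-\Delta E-\ell^{-2}Qm&=0,
\end{aligned}
\end{equation}
where $F=N(\cU)$ and
\begin{equation}\label{eq:flux}
 N(\cU)=\frac{m\otimes m}{b+r}+\bigl(P(b+r)-P(b)-P'(b)r\bigr)I
 -\ell^2\bigl(E\otimes E-\tfrac12|E|^2I\bigr).
\end{equation}
The function $N$ is smooth on $\{r>-b\}$ and vanishes to second order at the
origin.

For pointwise estimates we use the scalar operator
\begin{equation}\label{eq:operator}
 \cL\phi=\phi_t+u\cdot\nabla\phi-\rho^{-1}\Div(\rho\nabla\phi).
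\end{equation}
It satisfies $\cL h(\phi)=h'(\phi)\cL\phi-h''(\phi)|\nabla\phi|^2$ for smooth
$h$. By \eqref{eq:mass},
$\rho\cL\phi=(\partial_t-\Delta)(\rho\phi)+\Div(\rho\phi v)$ and
$g_t+u\cdot\nabla g=-\Div u$. These identities and \eqref{eq:conservative} give
\begin{equation}\label{eq:Lv}
 \cL v=-P'(\rho)\nabla g-E,\qquad \cL g=-\Div v-|\nabla g|^2 .
\end{equation}

\subsection{The linear system}

For $k\ge0$ set
\begin{equation}\label{eq:Y}
 Y_k=P'(b)\|\nabla^kr\|_2^2+\|\nabla^km\|_2^2+b\ell^2\|\nabla^kE\|_2^2
 +\|\nabla^{k+1}r\|_2^2 .
\end{equation}
Let $\cX$ be the Hilbert space of triples $\cU\in H^3\times H^2\times H^2$ that
satisfy \eqref{eq:constraints} and, on $\T$, have mean zero. Its norm is given by
$\|\cU\|_{\cX}^2=Y_0+Y_1+Y_2$.

\begin{lemma}\label{lem:linear}
For $\cU_0\in\cX$ and a matrix field $F\in C_TH^2$, the linear system
\eqref{eq:system} has a unique solution $\cU\in C_T\cX$ with $\cU(0)=\cU_0$. The
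functions $Y_0,Y_1,Y_2$ are absolutely continuous, $Y_3\in L^1(0,T)$, and almost
everywhere
\begin{equation}\label{eq:linear}
 Y_k'+\tfrac12Y_{k+1}\le2\|\nabla^kF\|_2^2\qquad(k=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Restricted to frequencies $|\xi|\le n$, the system is an ordinary differential
equation in $L^2$ with a bounded linear operator. This proves uniqueness, and
existence for truncated $\cU_0$ and $F$. The constraints persist because $E-QE$
and $r+\ell^2\Div E$ solve the heat equation. On $\T$ the mean of $m$ is then
constant.

Test the three equations with $P'(b)r-\Delta r$, $m$ and $b\ell^2E$. The
pressure terms cancel, and so do the field terms, since $QE=E$. What remains is
\[
 \tfrac12Y_0'+Y_1=\int\Div m\,\Delta r\dd x+\int F:\nabla m\dd x
 \le\tfrac12Y_1+\tfrac14Y_1+\|F\|_2^2 .
\]
Here we used $\|\Div m\|_2\le\|\nabla m\|_2$ and
$\|\Delta r\|_2=\|\nabla^2r\|_2$. This is \eqref{eq:linear} for $k=0$, and
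differentiating the system gives the cases $k=1,2$. Applied to differences,
these estimates show that the truncated solutions converge in $C_T\cX$ and in
$L^2_T(H^4\times H^3\times H^3)$. The time-integrated energy identities pass to
the limit.
\end{proof}

From this lemma, Appendix~\ref{app:local} constructs a unique maximal positive
strong solution, defined on an interval $[0,T^*)$. On compact subintervals it
satisfies \eqref{eq:regularity}, and $v$ has the same regularity as $u$. We work
with this solution from now on.

\subsection{Energy dissipation and the quantum Hessian}

Define $H\ge0$ by $H(b)=H'(b)=0$ and $\rho H''(\rho)=P'(\rho)$, and put
\begin{align*}
 \cE&=\int\Bigl(\tfrac12\rho|v|^2+H(\rho)+\tfrac{\ell^2}2|E|^2
        +\tfrac12\rho|\nabla g|^2\Bigr)\dd x,\\
 \cD&=\tfrac12\int\rho\bigl(|\nabla v|^2+|\nabla^2g|^2\bigr)\dd x
        +\ell^{-2}\|r\|_2^2 .
\end{align*}
Since $H''$ is positive and continuous,
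\begin{equation}\label{eq:equivalence}
 C_K^{-1}Y_0\le\cE\le C_KY_0\qquad\text{whenever }K^{-1}\le\rho\le K .
\end{equation}
In particular $\cE(0)\le C$.

\begin{lemma}\label{lem:energy}
For $0\le t<T^*$,
\begin{gather}
 \cE(t)+\int_0^t\cD\dd\tau\le\cE(0),\label{eq:energy}\\
 \|r\|_{H^2}\le C(\cD^{1/2}+\cD),\label{eq:r-dissipation}\\
 \int_0^t\bigl(\|\rho\|_\infty^2+\|E\|_\infty\bigr)\dd\tau\le C(1+t).
 \label{eq:budget}
\end{gather}
\end{lemma}

\begin{proof}
Test the equation for $v$ in \eqref{eq:Lv} with $\rho v$, and the equations for
$r$ and $E$ in \eqref{eq:system} with $H'(\rho)$ and $\ell^2E$. By
\eqref{eq:regularity}, all fluxes in this proof belong to $W^{1,1}$, so there
are no terms at infinity. We obtain
\begin{align*}
 \frac d{dt}\int\tfrac12\rho|v|^2\dd x
 &=-\int\rho|\nabla v|^2\dd x-\int v\cdot\nabla P(\rho)\dd x-\int m\cdot E\dd x,\\
 \frac d{dt}\int H(\rho)\dd x
 &=-\int H''(\rho)|\nabla\rho|^2\dd x+\int v\cdot\nabla P(\rho)\dd x,\\
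 \frac d{dt}\int\tfrac{\ell^2}2|E|^2\dd x
 &=-\ell^{-2}\|r\|_2^2+\int m\cdot E\dd x .
\end{align*}
The identity $\rho\nabla(\Delta g+\frac12|\nabla g|^2)=\Div(\rho\nabla^2g)$,
equation \eqref{eq:mass} and $\nabla u=\nabla v-\nabla^2g$ give
\begin{align*}
 \frac d{dt}\int\tfrac12\rho|\nabla g|^2\dd x
 &=-\int\bigl(\Delta g+\tfrac12|\nabla g|^2\bigr)\rho_t\dd x
 =\int\rho\nabla u:\nabla^2g\dd x\\
 &\le\tfrac12\int\rho\bigl(|\nabla v|^2-|\nabla^2g|^2\bigr)\dd x .
\end{align*}
The sum of these four relations yields $\cE'+\cD\le0$, and hence
\eqref{eq:energy}.

Next, an integration by parts shows that
\[
 \int\rho|\nabla g|^4\dd x=-\int\rho\Div\bigl(|\nabla g|^2\nabla g\bigr)\dd x
 \le4\int\rho|\nabla g|^2|\nabla^2g|\dd x .
\]
By Cauchy--Schwarz, $\int\rho|\nabla g|^4\dd x\le32\cD$. The function
$f=\sqrt\rho-\sqrt b$ satisfies $|f|\le|r|/\sqrt b$,
$\nabla f=\frac12\sqrt\rho\,\nabla g$ and
$\nabla^2f=\sqrt\rho\,(\frac12\nabla^2g+\frac14\nabla g\otimes\nabla g)$.
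Therefore
\[
 \|f\|_{H^2}^2\le C\cD,\qquad \|\nabla f\|_2^2\le\cE\le C .
\]
As $r=f^2+2\sqrt b\,f$ and $H^2$ is an algebra, \eqref{eq:r-dissipation}
follows. With \eqref{eq:field} it gives $\|E\|_\infty\le C(1+\cD)$.

Agmon's inequality applies to $f$ on the torus as well. Indeed, $f$ vanishes
somewhere because $\int_{\T}r\dd x=0$, and so
$\|f\|_\infty\le2\|f-\int_{\T}f\dd x\|_\infty$. On both domains we conclude that
\[
 \|\rho\|_\infty^2\le8b^2+8\|f\|_\infty^4
 \le C+C\|\nabla f\|_2^2\|\nabla^2f\|_2^2\le C(1+\cD).
\]
Now \eqref{eq:budget} follows from \eqref{eq:energy}.
\end{proof}

\section{Upper and lower bounds for the density in both geometries}
\label{sec:density}

The restriction $1\le\gamma\le3$ enters only in this section, through the
inequality
\begin{equation}\label{eq:pressure}
 0<P'(\rho)\le3(1+\rho^2).
\end{equation}
In the computation below, the diffusion of $|v|^2$ absorbs every term containing
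$\Div v$. The terms $\rho^2$ and $-\log z$ supply the dissipation
$(1+\rho^2)|\nabla g|^2$, which absorbs the pressure force.

\begin{proposition}\label{prop:pointwise}
For every $T>0$,
\[
 |v|+\rho+\rho^{-1}\le C_T\qquad\text{on }\Omega\times[0,\min\{T,T^*\}).
\]
\end{proposition}

\begin{proof}
The function $\omega(t)=5(1+\|\rho(t)\|_\infty^2)+\|E(t)\|_\infty$ is continuous
on $[0,T^*)$. Define $A(t)$ and $\lambda(t)$ by
\begin{equation}\label{eq:barrier}
 A'=(3+\omega)A,\qquad \lambda'=3A,\qquad \lambda(0)=0,
\end{equation}
and
\[
 A(0)=1+\sup_\Omega\bigl(|v_0|^2+\rho_0^2+2\rho_0^{-2}+2\log\rho_0\bigr).
\]
Here $v_0=u_0+\nabla\rho_0/\rho_0$, so $1\le A(0)\le C$ by \eqref{eq:data}. By
\eqref{eq:budget}, $A+\lambda\le C_T$ for $t<\min\{T,T^*\}$. Put
\[
 z=e^{-\lambda}\rho^{-2},\qquad \Phi=|v|^2+\rho^2+2z-\log z .
\]
Since $z-\log z\ge1$,
\begin{equation}\label{eq:coercive}
 \Phi\ge1+|v|^2+\rho^2+z .
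\end{equation}
It suffices to prove $\Phi\le A$, for then $|v|^2+\rho^2\le A$ and
$\rho^{-2}\le Ae^\lambda$.

We have $\rho^2=e^{2g}$ and $z=e^{-\lambda-2g}$. By \eqref{eq:Lv} and the chain
rule, almost everywhere,
\begin{align*}
 \cL|v|^2&=-2|\nabla v|^2-2P'(\rho)\,v\cdot\nabla g-2v\cdot E,\\
 \cL\rho^2&=-2\rho^2\Div v-6\rho^2|\nabla g|^2,\\
 \cL(2z)&=-6Az+4z\Div v-4z|\nabla g|^2,\\
 \cL(-\log z)&=3A-2\Div v-2|\nabla g|^2 .
\end{align*}
Using $|\Div v|\le\sqrt3\,|\nabla v|$ and \eqref{eq:pressure}, we complete two
squares:
\begin{align*}
 -2|\nabla v|^2-2(1+\rho^2-2z)\Div v
 &\le\tfrac32(1+\rho^2-2z)^2\le\tfrac32(1+\rho^2)^2+6z^2,\\
 -2(1+\rho^2)|\nabla g|^2-2P'(\rho)\,v\cdot\nabla g
 &\le\tfrac92(1+\rho^2)|v|^2 .
\end{align*}
Add the four identities and drop the remaining nonpositive multiples of
$|\nabla g|^2$. With $2|v|\le1+|v|^2$ and \eqref{eq:coercive}, this gives
\[
 \cL\Phi\le3A+6z(z-A)+\omega\,(1+\rho^2+|v|^2)
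 \le3A+6z(\Phi-A)+\omega\Phi .
\]
By \eqref{eq:barrier}, the difference $\phi=\Phi-A$ therefore satisfies
\begin{equation}\label{eq:subsolution}
 \cL\phi\le(6z+\omega)\phi,\qquad \phi(\cdot,0)\le-1 .
\end{equation}

It remains to apply the weak maximum principle on $[0,S]$, for any $S<T^*$. On
$\R^3$, $\Phi$ tends at infinity, uniformly on $[0,S]$, to
$\Phi_\infty=b^2+2z_\infty-\log z_\infty$, where $z_\infty=e^{-\lambda}b^{-2}$.
Since $\Phi_\infty'=3A(1-2z_\infty)\le A'$, we have $\Phi_\infty-A\le-1$. Thus on
either domain $\phi_+=\max\{\phi,0\}$ is supported in a fixed compact set.
Locally in space, $\phi\in C_SH^2$ and $\phi_t\in C_SL^2$. We may therefore test
\eqref{eq:subsolution} with $\rho\phi_+$. By \eqref{eq:mass} and
\eqref{eq:operator},
\[
 \frac12\frac d{dt}\int\rho\phi_+^2\dd x+\int\rho|\nabla\phi_+|^2\dd x
 \le\sup_{\Omega\times[0,S]}(6z+\omega)\int\rho\phi_+^2\dd x .
\]
The supremum is finite and $\phi_+(\cdot,0)=0$. Gronwall's inequality gives
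$\phi_+=0$, whatever the size of that supremum.
\end{proof}

\section{Sobolev estimates and global continuation}\label{sec:continuation}

Write $\mu(t)=\|\cU(t)\|_\infty$. The following inequality will be used both for
large solutions and near equilibrium.

\begin{lemma}\label{lem:master}
At almost every time at which $K^{-1}\le\rho\le K$,
\begin{equation}\label{eq:master}
 Y_k'+\tfrac12Y_{k+1}\le C_K(\mu^2+\mu^4)\,Y_k\qquad(k=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
For $F=N(\cU)$, differentiation of \eqref{eq:flux} gives
\begin{gather*}
 |F|\le C_K\mu|\cU|,\qquad |\nabla F|\le C_K(\mu+\mu^2)|\nabla\cU|,\\
 |\nabla^2F|\le C_K\bigl((\mu+\mu^2)|\nabla^2\cU|+|\nabla\cU|^2
 +\mu^2|\nabla r|^2\bigr).
\end{gather*}
By \eqref{eq:sobolev}, $\|\nabla\cU\|_4^2\le C\mu\|\nabla^2\cU\|_2$ and
$\|\nabla r\|_4^2\le C_K\|\nabla^2r\|_2$. Hence
$\|\nabla^kF\|_2\le C_K(\mu+\mu^2)\|\nabla^k\cU\|_2$ for $k=0,1,2$. Insert this
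in \eqref{eq:linear}.
\end{proof}

\begin{proposition}\label{prop:global}
Under the hypotheses of either theorem, $T^*=\infty$. For every $T>0$,
\begin{equation}\label{eq:finite}
 \|\cU(t)\|_{\cX}\le C_T,\qquad C_T^{-1}\le\rho(\cdot,t)\le C_T
 \qquad(0\le t\le T).
\end{equation}
\end{proposition}

\begin{proof}
Let $t<\min\{T,T^*\}$. Proposition~\ref{prop:pointwise} bounds $\rho$,
$\rho^{-1}$ and $m$. By \eqref{eq:field}, \eqref{eq:equivalence} and
\eqref{eq:energy}, $\|E\|_\infty^2\le CY_0\le C_T$. Thus $\mu\le C_T$, and
Gronwall's inequality in \eqref{eq:master} gives \eqref{eq:finite} for these $t$.
If $T^*$ were finite, we could take $T=T^*$. Proposition~\ref{prop:local} would
then extend the solution from every $t<T^*$ by a fixed length of time,
contradicting maximality.
\end{proof}

\section{Time-uniform bounds and relaxation}\label{sec:large-time}

\subsection{Entry into a neighborhood of equilibrium}

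The finite total dissipation makes $Y_1$ small at some time, and
\eqref{eq:master} keeps it small. The argument does not use a spectral gap, so
it covers both domains.

\begin{proposition}\label{prop:eventual}
There is a time $T_1$, depending only on the data, such that on $[T_1,\infty)$
\begin{equation}\label{eq:eventual}
 \|r\|_\infty\le b/2,\qquad Y_0\le C,\qquad Y_1\le1,\qquad
 Y_1'+\tfrac14Y_2\le0\quad\text{a.e.}
\end{equation}
Consequently \eqref{eq:uniform} holds.
\end{proposition}

\begin{proof}
Agmon's inequality and Cauchy--Schwarz in frequency give
\begin{equation}\label{eq:interpolation}
 \|r\|_\infty^2\le CY_1,\qquad \mu^4\le CY_1Y_2,\qquad Y_1^2\le Y_0Y_2 .
\end{equation}
The first bound uses the extra derivative of $r$ in \eqref{eq:Y}. Let
$0<\delta\le1$, and consider a time at which $Y_1\le\delta$. If $\delta$ is small,
then $\|r\|_\infty\le b/2$, and $Y_0\le C$ by \eqref{eq:equivalence} and
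\eqref{eq:energy}. Hence
\[
 (\mu^2+\mu^4)Y_1\le C\bigl((Y_0Y_1)^{1/2}+Y_1^2\bigr)Y_2\le C\delta^{1/2}Y_2 .
\]
By \eqref{eq:master} with $k=1$, we can fix $\delta$ in terms of the data so that
\eqref{eq:eventual} holds on the set of times where $Y_1\le\delta$. If
$Y_1(t_*)<\delta$, then $Y_1$ never reaches $\delta$ after $t_*$, because it would
be nonincreasing up to the first such time.

To find $t_*$, let $0<\eta\le1$. By \eqref{eq:energy} there is
$t_*\le T_1:=C/\eta$ with $\cD(t_*)\le\eta$. At this time
\eqref{eq:r-dissipation} and \eqref{eq:field} give
$\|r\|_{H^2}+\|\nabla E\|_2\le C\eta^{1/2}$. In particular
$\|r\|_\infty\le b/2$ if $\eta$ is small. From
$\nabla m=\rho\nabla v+m\otimes\nabla r/\rho$ and \eqref{eq:sobolev},
\[
 \|\nabla m\|_2\le\|\rho\nabla v\|_2+\tfrac2b\|m\|_6\|\nabla r\|_3
 \le C\eta^{1/2}\bigl(1+\|\nabla m\|_2\bigr).
\]
For $\eta$ small in terms of the data, the last term is absorbed and
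$Y_1(t_*)\le C\eta<\delta$. This proves \eqref{eq:eventual}. Together with
\eqref{eq:finite} on $[0,T_1]$, it gives \eqref{eq:uniform}.
\end{proof}

\subsection{The periodic theorem}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
In view of Propositions~\ref{prop:local}, \ref{prop:global}
and~\ref{prop:eventual}, only \eqref{eq:exponential} remains. Recall that we have
reduced to $U=0$. Since $\cU$ has mean zero, $Y_{k+1}\ge4\pi^2Y_k$. For
$t\ge T_1$, \eqref{eq:interpolation} and $Y_1\le1$ thus give
$\mu^2+\mu^4\le CY_2$. By \eqref{eq:master} with $k=2$ and by
\eqref{eq:eventual},
\[
 Y_2'\le(-2\pi^2+CY_2)\,Y_2,\qquad \int_{T_1}^\infty Y_2\dd t\le4 .
\]
Gronwall's inequality and \eqref{eq:finite} on $[0,T_1]$ yield
$Y_2(t)\le Ce^{-2\pi^2t}$ for all $t\ge0$. Hence
$\|r\|_{H^3}+\|m\|_{H^2}\le Ce^{-\pi^2t}$. With \eqref{eq:uniform}, this also
bounds $\rho^{-1}-b^{-1}$ in $H^2$ uniformly in time. The estimate
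\eqref{eq:exponential} now follows from $u=(m-\nabla r)/\rho$ and
$\|V\|_{H^5}\le C\|r\|_{H^3}$.
\end{proof}

\subsection{The whole-space theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
The same three propositions prove everything except \eqref{eq:algebraic}. For
$t\ge T_1$, \eqref{eq:eventual} and $Y_1^2\le Y_0Y_2$ give $Y_1'\le-Y_1^2/C$.
With \eqref{eq:finite} we obtain $Y_1(t)\le C(1+t)^{-1}$ for all $t\ge0$. By
\eqref{eq:field}, $\|r\|_{H^2}^2\le CY_1$. Finally, $\rho u=m-\nabla r$, so
\eqref{eq:uniform} and \eqref{eq:sobolev} give
\[
 \|\nabla u\|_2\le C\bigl(\|\nabla(\rho u)\|_2+\|\rho u\|_6\|\nabla r\|_3\bigr)
 \le CY_1^{1/2}.\qedhere
\]
\end{proof}

\appendix
\section{Local solutions and uniqueness}\label{app:local}

This appendix uses only Section~\ref{sec:effective} and Lemma~\ref{lem:linear}.
For $K\ge1/b$, the set
\[
 \mathcal O_K=\{\cU\in\cX:\ \|\cU\|_{\cX}\le K,\ b+r\ge K^{-1}\}
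\]
is closed and convex, and it contains $0$. The initial state of either theorem
(with $U=0$ on $\T$) lies in $\mathcal O_K$ for some $K$ depending only on the
data. Indeed, $m_0=\rho_0u_0+\nabla r_0$ is bounded in $H^2$, the derivatives of
$E_0$ are bounded by \eqref{eq:field}, and $\ell^2\|E_0\|_2$ is at most
$\|r_0\|_2$ on $\T$ and equals $\|r_0\|_{\dot H^{-1}}$ on $\R^3$.

\begin{proposition}\label{prop:local}
There is $h=h(K,b,\gamma,\ell)>0$ such that every $\cU_0\in\mathcal O_K$ is the
initial state of a positive strong solution on $[0,h]$. On any interval $[0,T]$
there is at most one positive strong solution with this initial state. It
satisfies \eqref{eq:regularity}, also with $v$ in place of $u$. On $\T$,
$V\in C_TH^5\cap L^2_TH^6$.
\end{proposition}

\begin{proof}
\emph{The fixed point.} The elements $W$ of $\mathcal O_{2K}$ take their values
in a fixed compact subset of $\{r>-b\}$. Since the derivative $N'$ vanishes at
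$0$, the chain rule and \eqref{eq:sobolev} give $\|N'(W)\|_{H^2}\le C_K$.
Integrating $N'$ along segments and using that $H^2$ is an algebra, we see that
$N\colon\mathcal O_{2K}\to H^2$ is Lipschitz and bounded.

Let $h\le1$. For $W\in C([0,h];\mathcal O_{2K})$, let $\mathcal TW$ be the
solution of \eqref{eq:system} with $F=N(W)$ and initial value $\cU_0$. By
\eqref{eq:linear},
\begin{equation}\label{eq:contraction}
 \|\mathcal TW(t)\|_{\cX}^2\le K^2+C_Kh,\qquad
 \|(\mathcal TW-\mathcal T\widetilde W)(t)\|_{\cX}^2
 \le C_K\int_0^t\|W-\widetilde W\|_{\cX}^2\dd\tau .
\end{equation}
The first component of $\mathcal TW$ satisfies
$\|r_t\|_{H^1}=\|\Delta r-\Div m\|_{H^1}\le C_K$, so Agmon's inequality gives
$\|r(t)-r_0\|_\infty^2\le C_Kh$. For small $h$, $\mathcal T$ is therefore a
contraction of $C([0,h];\mathcal O_{2K})$ into itself.

By Section~\ref{sec:effective}, its fixed point gives a solution $\rho=b+r$,
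$u=(m-\nabla r)/\rho$ of \eqref{eq:mass}--\eqref{eq:momentum}. On $\T$ let $V$ be
the potential of $E=QE$ with mean zero. On $\R^3$ let $V$ be its potential in
$L^6$. Then $V\in W^{1,6}(\R^3)$, so $V$ tends to zero at infinity, as do
$r,u\in H^2$. Equation \eqref{eq:poisson} follows from \eqref{eq:constraints}.

\emph{Uniqueness.} By Section~\ref{sec:effective}, every positive strong solution
on $[0,T]$ with initial state $\cU_0$ solves \eqref{eq:system} with $F=N(\cU)$.
It belongs to $C([0,T];\mathcal O_{K'})$ for some $K'$. The second estimate in
\eqref{eq:contraction} and Gronwall's inequality show that two such solutions
have the same $\cU$. This determines $\rho$, $u$ and the normalized potential.

\emph{Regularity.} Lemma~\ref{lem:linear} gives $r\in L^2_TH^4$ and
$m\in L^2_TH^3$. The equations then give
\[
 r_t\in C_TH^1\cap L^2_TH^2,\qquad m_t,E_t\in C_TL^2\cap L^2_TH^1 .
\]
Since $\rho^{-1}-b^{-1}\in C_TH^3$, multiplication by $\rho^{-1}$ preserves
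$C_TH^k$ and $L^2_TH^k$ for $0\le k\le3$. The assertions about $u$ and $v$ follow
from
\[
 \rho v=m,\qquad \rho u=m-\nabla r,\qquad \rho v_t=m_t-vr_t,\qquad
 \rho u_t=m_t-\nabla r_t-ur_t .
\]
Those about $E$ and $V$ follow from \eqref{eq:field}.
\end{proof}

\end{document}
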